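\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{CLOCKS, EQUIVALENT STATES, AND THE FAILURE OF SUPERPOSITION IN PARAMETRIZED QUANTUM THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When parameter time is unobservable, a state and its time translates have the same clock correlations, but their superpositions need not. We determine when this happens, which states are equivalent, and how large the effect is. For a clock with a non-vanishing quadratic kinetic term and any smooth coupling to the other coordinates, superposition preserves the correlations only if those coordinates are frozen in one fixed state. For a massive clock with a short-range coupling to a system with continuous spectrum, the correlations fix the state exactly up to an energy-dependent phase. For a free clock we compute the largest change that superposition produces. For an equal superposition of two widely separated translates it tends to $1/\pi$ in trace distance, however good the clock.
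\end{abstract}

In a reparametrization-invariant theory, predictions must be stated as correlations with a physical clock. Weinstein~\cite{Wei97} pointed out a consequence for the parametrized particle. A state $\Psi$ and its time translate $\Phi$ have the same correlations, and so seem to describe one physical situation. Yet they interfere, and $\alpha\Psi+\beta\Phi$ describes another. His argument is qualitative. It does not say for which clocks and states the correlations really change, whether translates are the only equivalent states, or whether a good clock makes the change negligible.

Later work bears on these questions. Gambini, Porto, Pullin and Torterolo~\cite{GPPT09} defined the correlations by integrating over the unobservable time, adapting an idea of Page and Wootters~\cite{PW83}. Real clocks then cause decoherence~\cite{GPP04}. Rijavec~\cite{Rij} has studied when evolution relative to an interacting ideal clock is unitary. It is standard that time averaging erases phases between different energies~\cite{BRS07}. The closest result in the converse direction is that of Giovanakis, Garmier and de la Hamette~\cite{GGH26}. For a frame and a system whose charges add, they characterize when the \emph{algebra generated} by the relational operators contains every invariant operator. This uses products of relational operators, and so more than the statistics of one joint reading.

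Here we answer the three questions using only those statistics. Theorem~1 finds all states that obey the superposition principle, for a class of interacting models that includes unimodular minisuperspace. Theorem~2 finds all pairs of equivalent states for a massive clock, again with interaction. Theorem~3 gives the exact size of the violation for a free clock.

\section{Classical models}

We consider systems with one constraint, $p_t+H=0$. One configuration variable, $q$, serves as the clock, and the others are called $y$. The basic example is a particle in three dimensions, with $q=x^3$ and $y=(x^1,x^2)$.

A second example is unimodular gravity~\cite{UW89}, where $t$ is four-volume and $H$ is proportional to the cosmological constant. For a flat Friedmann universe with volume $v$ and scalar field $\phi$,
\begin{equation}
H=-6\pi G_N\,p_v^2+\frac{p_\phi^2}{2v^2}+U(\phi). \label{frw}
\end{equation}
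Either $v$ or $\phi$ may be taken as the clock.

\section{Quantization}

Set $\hbar=1$. Physical states are solutions of $i\partial_t\Psi=H\Psi$. We regard $\Psi(t,q)$ as a vector in the separable Hilbert space $\K$ of the remaining variables, which we call the system. In both examples
\begin{equation}
H=-\partial_q\,G(q,y)\,\partial_q+h(q), \label{general}
\end{equation}
where $h(q)$ is a differential operator in $y$.

This form is quite general. Take a Laplacian of any signature plus a potential, and a clock function $q$ with non-null gradient. Choose $y$ constant along the gradient lines and write wave functions as half-densities. On any slab swept out by those lines one obtains (\ref{general}), with $G$ the squared length of $dq$.

\section{Correlations}

Since $t$ is not observed, we integrate over it, as in~\cite{GPPT09}:
\begin{equation}
R_\Psi(q)=\int dt\,\proj{\Psi(t,q)},\qquad
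\rho_\Psi(q)=\frac{R_\Psi(q)}{\tr R_\Psi(q)} .
\end{equation}
The relative frequency of finding the reading $q$ together with a system property $\Pi$ is $\tr[R_\Psi(q)\Pi]$. The conditional state at that reading is $\rho_\Psi(q)$. We call $\Phi$ and $\Psi$ \emph{equivalent} if $R_\Phi=cR_\Psi$ for a constant $c>0$.

Write $\Psi(t,q)=(2\pi)^{-1/2}\int dE\,e^{-iEt}\psi_E(q)$. For a bounded function $g$, Plancherel's theorem gives
\begin{equation}
R_{g(H)\Psi}(q)=\int dE\,|g(E)|^2\,\proj{\psi_E(q)} . \label{reweight}
\end{equation}
The translate $\Psi_s(t)=\Psi(t+s)$ has $g=e^{-isE}$, so it is equivalent to $\Psi$. The superposition $\alpha\Psi+\beta\Psi_s$ has $g=\alpha+\beta e^{-isE}$, so it reweights the energies.

Reweighting need not be visible. For an ideal clock, $H=-i\partial_q+H_S$, the solution
\begin{equation}
\Psi=f(q-t)\,e^{-iqH_S}\chi \label{ideal}
\end{equation}
has the evolving conditional state $e^{-iqH_S}\chi$ whatever $f$ is. Superposing translates changes only $f$. A proof that the superposition principle fails must therefore use some property of the clock.

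\section{Superposition}

It is enough that the kinetic coefficient $G$ does not vanish. Let $I$ be an open interval of readings, let $y$ range over a manifold $\Sigma$, and let $\K=L^2(\Sigma)$. Assume that $G$ and the coefficients of $h$ are smooth on $I\times\Sigma$, and that $G$ is everywhere positive or everywhere negative. We impose no boundary conditions and no bound on the coupling.

\begin{theorem}
Let $\Psi\neq0$ be a weak solution of $i\partial_t\Psi=H\Psi$, with $H$ as in (\ref{general}). Suppose that the clock spends a finite time in $I$, meaning that $\Psi\in L^2(\R\times I\times\Sigma)$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $s,\alpha,\beta$, the operator $R_{\alpha\Psi+\beta\Psi_s}(q)$ is a multiple of $R_\Psi(q)$ for almost every $q\in I$. The multiple may depend on $q$.
\item[(b)] $R_\Psi(q)$ has rank at most one for almost every $q\in I$.
\item[(c)] $\Psi=f(t,q)\chi(y)$ for one fixed $\chi\in\K$.
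\end{enumerate}
When they hold, $\chi$ is an eigenvector of $G(q,\cdot)$ and of $h(q)$ for every $q\in I$.
\end{theorem}

Thus, even for conditional probabilities alone, the superposition principle holds only when nothing happens to the system.

\begin{proof}
Clearly (c) implies (a). Assume (a). The choices $(\alpha,\beta)=(1,1)$ and $(1,i)$ give $|g|^2=2+2\cos sE$ and $2+2\sin sE$ in (\ref{reweight}). Taking traces fixes the multiples. So for almost every $q$ with $R_\Psi(q)\ne0$, and all rational $s$,
\[
\int dE\,e^{isE}\Big(\proj{\psi_E(q)}-\|\psi_E(q)\|^2\rho_\Psi(q)\Big)=0 .
\]
The bracket is integrable, so the identity extends to all $s$ and the bracket vanishes for almost every $E$. Hence $\rho_\Psi(q)$ has rank one, which is (b).

Now assume (b). For almost every $E$, the function $\psi_E$ solves $H\psi_E=E\psi_E$ weakly, and $\psi_E(q)$ lies in the range of $R_\Psi(q)$ for almost every $q$. Keep only these energies. For each interval $J$ with rational endpoints, also discard the set $\{E:\psi_E|_J\neq0\}$ if it has measure zero. Then if one retained $\psi_E$ is not identically zero on an open interval, the same is true of infinitely many.

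Because $G$ has no zeros, each $\psi_E$ is a smooth function of $q$ with values in the distributions on $\Sigma$.\footnote{See~\cite{Hor83}, \S4.4. Put $m_\varphi(q)=\int\varphi(q,y)\psi_E(q,y)\,dy$, with $\varphi$ smooth and compactly supported in $y$. The equation gives $m_\varphi''=m_{\varphi_1}'+m_{\varphi_2}$ for other such functions $\varphi_1,\varphi_2$. Every $m_\varphi$ is locally square-integrable, so by induction every one is smooth.} By continuity, any two of the $\psi_E(q)$ are linearly dependent at every $q$.

Fix $u=\psi_{E_0}\not\equiv0$. Where $u(q)\ne0$ we have $\psi_{E_j}=F_j(q)u$ with $F_j$ smooth. Put $\omega_j=E_j-E_0$ and let primes denote $\partial_q$. Subtracting the eigenvalue equations removes $h$:
\begin{equation}
F_j''\,Gu+F_j'\,(2Gu'+G'u)=-\omega_jF_j\,u . \label{ratio}
\end{equation}
If $\omega_j\neq0$, then $F_j$ cannot be a non-zero constant on an interval. So every open interval on which $u\ne0$ contains an interval $J$ with the following property: for suitable $E_1,E_2$, with $E_0,E_1,E_2$ distinct, none of $F_1,F_1',F_2$ vanishes on $J$. With $a=F_1''/F_1'$ and $b=\omega_1F_1/F_1'$, the two equations (\ref{ratio}) become
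\begin{align}
2Gu'+G'u&=-a\,Gu-b\,u, \label{first}\\
(F_2''-aF_2')\,Gu&=(bF_2'-\omega_2F_2)\,u . \label{second}
\end{align}

Suppose that $u$ and $Gu$ are independent at some point, and hence on an interval. On a $J$ inside that interval both brackets in (\ref{second}) vanish, so
\[
\frac{F_2'}{F_2}=\frac{\omega_2}{\omega_1}\,\frac{F_1'}{F_1},\qquad
\frac{F_2''}{F_2'}=\frac{F_1''}{F_1'} .
\]
The logarithmic derivative of the first relation, combined with the second, gives $F_2'/F_2=F_1'/F_1$. Then $\omega_1=\omega_2$, a contradiction.

Therefore $Gu=n(q)u$ wherever $u\ne0$, with $n$ smooth. The number $n(q)$ is a value of $G(q,\cdot)$, so it has the sign of $G$. Differentiating $Gu=nu$ and using (\ref{first}), we find on each $J$
\[
(G+n)u'=-(an+b+n')\,u .
\]
Since $(G+n)u=2nu$ and $G+n$ has no zeros, $u'$ is a multiple of $u$ on $J$. The intervals $J$ are dense in $\{u\ne0\}$, so this holds throughout that set.

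On a component of $\{u\neq0\}$ we thus have $u=f_0(q)\chi$ with $\chi\in\K$ fixed. The eigenvalue equation gives
\[
G\chi=n\chi,\qquad h\chi=\lambda(q)\chi,\qquad -(nf_0')'+\lambda f_0=E_0f_0 .
\]
Pairing the first two relations with a test function shows that $n$ and $\lambda$ are smooth up to any endpoint $q_*\in I$ of the component, with $n(q_*)\neq0$. So $f_0$ has a simple zero at $q_*$, and $u'(q_*)$ is a non-zero multiple of $\chi$. The zero of $u$ is therefore isolated, and the next component carries the same $\chi$. Zeros of a non-trivial solution of a regular second-order equation cannot accumulate, so this continues across all of $I$. Every $\psi_E(q)$ is then a multiple of $\chi$. This proves (c) and the final statement.
\end{proof}

For a free particle, $h$ has no normalizable eigenvector. So \emph{no} state with a finite dwell time obeys the principle on \emph{any} interval of readings.

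The same holds for the cosmology (\ref{frw}), with any smooth potential and either clock. If $q=\phi$, then $G=1/(2v^2)$ has no eigenvector. If $q=v$, a common eigenvector of $h(v_1)$ and $h(v_2)$ would be an eigenvector of $\partial_\phi^2$ in $L^2(\R)$, and there is none.

The equivalence of (a) and (b) also shows that Weinstein's interference occurs exactly when the clock decoherence of~\cite{GPP04} does.

\section{Equivalent states}

We next ask what the correlations leave undetermined. Let
\begin{equation}
H=\frac{p^2}{2m}+H_S+V(q),\qquad p=-i\partial_q, \label{massive}
\end{equation}
on $L^2(\R;\K)$. We assume that $H_S$ is self-adjoint, bounded below, and has no eigenvalues. The coupling $V(q)$ is a measurable family of self-adjoint operators on $\K$ with
\[
\sup_q\|V(q)\|<\infty,\qquad \nu:=\int dq\,\|V(q)\|<\infty .
\]
It need not be small. The particle in a potential bounded by $C(1+|x|)^{-1-\eta}$, $\eta>0$, is an example.

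The time integrals must converge in some sense. Let $\D=L^1(\R;\K)\cap L^2(\R;\K)$. Call $\Psi$ \emph{regular} if there are operators $A(q):\K\to L^2(\R,dt)$ such that
\[
\langle\Psi(\cdot),\xi\rangle=\int dq\,A(q)\xi(q)\qquad(\xi\in\D),
\]
with $A(q)$ bounded and continuous in $q$ in the norm $\|A\|_4=[\tr(A^*A)^2]^{1/4}$. Thus $A(q)$ is the operator with kernel $\overline{\Psi(t,q,y)}$. The two-reading kernel
\[
\Gamma_\Psi(q,q')=A(q)^*A(q')=\int dt\,|\Psi(t,q)\rangle\langle\Psi(t,q')|
\]
is then bounded and continuous in the Hilbert--Schmidt norm $\|\cdot\|_2$. Its diagonal is $R_\Psi(q)$. If $\Psi$ is regular, so is $g(H)\Psi$ for bounded $g$, since $A(q)$ is only composed with a bounded Fourier multiplier. At the end of this section we check that regular states are plentiful.

\begin{theorem}
Two regular states satisfy $R_\Phi(q)=R_\Psi(q)$ for all $q$ if and only if $\Phi=e^{i\theta(H)}\Psi$ for a real Borel function $\theta$.
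\end{theorem}

The ``if'' part is the familiar loss of phases under time averaging. For the converse we show that the diagonal of $\Gamma$ determines all of $\Gamma$. The reduction of a Goursat problem to a Volterra equation is borrowed from inverse spectral theory~\cite{Mar86}, and the statement is a relative of Borg's completeness of products of eigenfunctions~\cite{Bor46}.

\begin{proof}
For $\xi\in\D$ the function $\langle\xi,\Psi(t)\rangle$ is square-integrable. The spectral measure of which it is the Fourier transform therefore has a density $a_\xi\in L^1\cap L^2$. By Plancherel's theorem,
\begin{equation}
\iint dq\,dq'\,\langle\xi(q),\Gamma_\Psi(q,q')\xi'(q')\rangle
=2\pi\int dE\,a_\xi\,\overline{a_{\xi'}} . \label{form}
\end{equation}
Applying $e^{i\theta(H)}$ multiplies each $a_\xi$ by $e^{i\theta}$ and leaves (\ref{form}) unchanged. This proves the ``if'' part.

Conversely, suppose $R_\Phi=R_\Psi$ and put $\Gamma=\Gamma_\Phi-\Gamma_\Psi$. Take $\xi,\xi'\in C_c^\infty(\R)\otimes\operatorname{Dom}H_S$. Then $H\xi\in\D$ and $a_{H\xi}=Ea_\xi$, so (\ref{form}) gives $\langle H\xi,\Gamma\xi'\rangle=\langle\xi,\Gamma H\xi'\rangle$. In the variables $Q=(q+q')/2$ and $z=q-q'$, this is the weak form of
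\begin{equation}
\partial_Q\partial_z\Gamma=M\Gamma+F,\qquad \Gamma(Q,0)=0, \label{goursat}
\end{equation}
where
\[
M=m[H_S,\,\cdot\,],\qquad F=m\big(V(Q+z/2)\,\Gamma-\Gamma\,V(Q-z/2)\big).
\]
With $\gamma(z)=\sup_Q\|\Gamma(Q,z)\|_2$, we have
\begin{equation}
\int dQ\,\|F(Q,z)\|_2\le 2m\nu\,\gamma(z). \label{source}
\end{equation}

The operator $M$ is self-adjoint on the Hilbert--Schmidt class. The span of the operators $|\eta\rangle\langle\eta'|$ with $\eta,\eta'\in\operatorname{Dom}H_S$ is a core, so (\ref{goursat}) may be projected onto bounded spectral subspaces of $M$. Moreover $\ker M=0$. Indeed, if $MX=0$ and $X\ne0$, then $X^*X$ is compact and commutes with $H_S$. It has a finite-dimensional eigenspace, in which $H_S$ would have an eigenvector. Hence the positive and negative spectral projections of $M$ satisfy $P_++P_-=1$.

Take the Laplace transform of (\ref{goursat}) over $z>0$, with real parameter $\sigma>0$. There is no boundary term, because $\Gamma$ is continuous and vanishes at $z=0$. Thus
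\[
\sigma\,\partial_Q\tilde\Gamma=M\tilde\Gamma+\tilde F ,
\]
with $\tilde\Gamma$ bounded and $\tilde F$ integrable in $Q$. On the spectral subspace of a compact interval not containing $0$, every non-zero solution of the homogeneous equation grows exponentially in one direction. So the bounded solution is unique there. Exhausting $P_\pm$ by such subspaces gives
\[
\tilde\Gamma(Q)=\int dQ'\,\frac{e^{-|M||Q-Q'|/\sigma}}{\sigma}\,S(Q-Q')\,\tilde F(Q'),
\]
where $S(x)=P_-$ for $x>0$ and $S(x)=-P_+$ for $x<0$. For $c\geq0$, the function $\sigma^{-1}e^{-c/\sigma}$ is the Laplace transform of the Bessel function $J_0(2\sqrt{cz})$. By uniqueness of Laplace transforms,
\begin{equation}
\Gamma(Q,z)=\int_0^z\! dz'\!\int\! dQ'\,
J_0\Big(2\sqrt{|M|\,|Q-Q'|\,(z-z')}\Big)\,S(Q-Q')\,F(Q',z') .
\end{equation}
Since $|J_0|\le1$ on the real line, (\ref{source}) yields
\[
\gamma(z)\le 2m\nu\int_0^z dz'\,\gamma(z') .
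\]
As $\gamma$ is bounded, Gronwall's inequality forces $\Gamma=0$ for $z\ge0$. The relation $\Gamma(q',q)=\Gamma(q,q')^*$ covers $z\le0$. Hence $\Gamma_\Phi=\Gamma_\Psi$.

It remains to separate the energies. Add a constant so that $H_S\ge0$, and take $\lambda>\sup_q\|V(q)\|$. For $V=0$, the resolvent $(H+\lambda)^{-1}$ has kernel $m\kappa^{-1}e^{-\kappa|q-q'|}$, with $\kappa=\sqrt{2m(H_S+\lambda)}$. Its norm on both $L^1(\R;\K)$ and $L^2(\R;\K)$ is at most $1/\lambda$. By the Neumann series, the full resolvent therefore maps $\D$ into itself.

Let $b_\xi$ be the densities belonging to $\Phi$. Replacing $\xi$ by $(H+\lambda)^{-j}\xi$ in (\ref{form}) gives
\[
\int dE\,(E+\lambda)^{-j}\big(a_\xi\overline{a_{\xi'}}-b_\xi\overline{b_{\xi'}}\big)=0,
\qquad j=0,1,2,\dots
\]
By the Weierstrass approximation theorem, the bracket vanishes almost everywhere. Choose a sequence $\xi_l\in\D$ that is dense in $L^2(\R;\K)$. For almost every $E$, the sequences $a_{\xi_l}(E)$ and $b_{\xi_l}(E)$ define the same matrix of rank at most one. So $b_{\xi_l}=e^{i\theta(E)}a_{\xi_l}$, with $\theta$ measurable and independent of $l$. Integrating over $E$ gives $\langle\xi_l,\Phi\rangle=\langle\xi_l,e^{i\theta(H)}\Psi\rangle$ for every $l$.
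\end{proof}

Single joint readings therefore determine the expectation of every bounded operator that commutes with $H$, including the distribution of the total energy. They also detect every non-trivial superposition of two translates.

\begin{corollary}
Let $\Psi\ne0$ be regular. Then $g(H)\Psi$ is equivalent to $\Psi$ if and only if $|g|$ equals a non-zero constant almost everywhere for the spectral measure of $\Psi$. In particular, $\alpha\Psi+\beta\Psi_s$ is inequivalent to $\Psi$ whenever $\alpha\beta s\neq0$.
\end{corollary}

\begin{proof}
The first claim is Theorem 2 after rescaling. The spectral measure of $\Psi$ is absolutely continuous, since the densities $a_\xi$ exist for a dense set of $\xi$. The level sets of $|\alpha+\beta e^{-isE}|$ are countable, and the second claim follows.
\end{proof}

Theorem 2 is false for the ideal clock, as (\ref{ideal}) shows. Nor can the hypothesis on $H_S$ be dropped. If $V=0$ and $\chi$ is an eigenvector of $H_S$, every product of $\chi$ with a forward-moving clock state has $R(q)=\langle m/p\rangle\proj{\chi}$.

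We now check regularity. If $V=0$ and the clock momentum is positive, let $\hat\psi(p,\epsilon)$ be the wave function in the spectral representation of $p$ and $H_S$. Changing variables from $p$ to $E$ gives
\begin{equation}
\psi_E(q,\epsilon)=e^{iqk}\,\frac mk\,\hat\psi(k,\epsilon),\qquad k=\sqrt{2m(E-\epsilon)}, \label{free}
\end{equation}
for $\epsilon<E$, and zero otherwise. Hence $\|A(q)\|_2^2=\tr R(q)=\langle m/p\rangle$, and $A(q)$ is continuous in this norm when the norm is finite. Negative momenta are treated alike. So every state with $\langle|p|^{-1}\rangle<\infty$ is regular.

For the particle in a potential $V\in C_c^\infty(\R^3)$, use Ikebe's theorem~\cite{Ike60}. The solutions of the Lippmann--Schwinger equation are uniformly bounded for incident momenta in compact sets avoiding zero, and they give a complete expansion of the absolutely continuous subspace. Superpose them with a smooth amplitude of compact support avoiding $p=0$. Such states are dense in that subspace, and their incident parts are regular by (\ref{free}).

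Fourier transform the scattered part in $y$, and let $\epsilon$ be the transverse energy. Up to a constant factor the result is $k^{-1}\int dq'\,e^{ik|q-q'|}\,\widehat{V\psi_E}(q')$, with $\operatorname{Im}k\ge0$ and $E$ in a compact interval. It is continuous in $q$ and bounded by $C|E-\epsilon|^{-1/2}(1+\epsilon)^{-1/2}$. The $E$-integral of a product of two such bounds is at most
\[
C'\,\frac{1+\log_+(1/|\epsilon-\epsilon'|)}{(1+\epsilon)(1+\epsilon')} .
\]
This is square-integrable in the two transverse momenta, whose measure is proportional to $d\epsilon\,d\epsilon'$. So $\|A(q)\|_4$ is bounded, and $A(q)$ is continuous by dominated convergence. These states are regular even though scattering can stop or reverse the clock.

\section{Size of the effect}

One might hope that a good clock makes the violation small. Consider the most favorable case of (\ref{massive}): $V=0$, the clock momentum is positive, and $\langle1/p\rangle<\infty$. The mass and the wave packet are otherwise arbitrary. Assume that $H_S$ has purely absolutely continuous spectrum, as it does for the free particle.

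By (\ref{free}), $\tr R_\Psi(q)$ is constant. So two such states are equivalent exactly when they have the same conditional states. Scale $\Psi$ so that $\tr R_\Psi=1$. Then $w(E)=\|\psi_E(q)\|^2$ is a probability density independent of $q$. For bounded $g$ with $Z=\int|g|^2w\,dE>0$, put
\[
\delta(q)=\tfrac12\big\|\rho_{g(H)\Psi}(q)-\rho_\Psi(q)\big\|_1 .
\]
This is the largest change in the probability of any system property at the reading $q$.

\begin{theorem}
Under these assumptions,
\begin{equation}
\sup_q\delta(q)=\lim_{q\to\infty}\delta(q)
=\frac12\int dE\,w(E)\left|\frac{|g(E)|^2}{Z}-1\right| . \label{size}
\end{equation}
\end{theorem}

The idea of the proof is that the system records the clock's speed, as in the time-of-flight argument of scattering theory~\cite{Dol69}.

\begin{proof}
Put $d(E)=|g(E)|^2/Z-1$. By (\ref{reweight}), the difference of the conditional states is $\int dE\,d(E)\proj{\psi_E(q)}$. The triangle inequality bounds $\delta(q)$ by the right side of (\ref{size}).

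For the lower bound, embed $\K$ in a space $L^2(\R,d\epsilon;\mathcal N)$ on which $H_S$ is multiplication by $\epsilon$. Let $T=i\partial_\epsilon$. Fix $E$, and let $\zeta(\epsilon)$ be square-integrable and supported in $\epsilon<E$. Since $\partial_\epsilon k=-m/k$ and translations are continuous in $L^2$, as $q\to\infty$ we have
\begin{align*}
\langle e^{iqk}\zeta,\,e^{i\lambda T/q}\,e^{iqk}\zeta\rangle
&=\int d\epsilon\;e^{iq[k(\epsilon-\lambda/q)-k(\epsilon)]}\,\langle\zeta(\epsilon),\zeta(\epsilon-\lambda/q)\rangle\\
&\longrightarrow\int d\epsilon\;e^{i\lambda m/k}\,\|\zeta(\epsilon)\|^2 .
\end{align*}
By L\'evy's continuity theorem, the expectation of $c(T/q)$ in $e^{iqk}\zeta$ tends to $\int d\epsilon\,c(m/k)\|\zeta\|^2$ for every bounded continuous $c$.

Choose finitely many disjoint intervals $\Delta_j$ and real continuous functions $c_j$ with $|c_j|\le1$. The operator
\[
B_q=\sum_j 1_{\Delta_j}(\epsilon)\,c_j(T/q)\,1_{\Delta_j}(\epsilon)
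\]
is block diagonal, so $\|B_q\|\le1$. Test the difference of the conditional states against $B_q$. Apply the limit above to $\zeta=1_{\Delta_j}\psi_E(0,\cdot)$ and use dominated convergence in $E$. This gives
\[
\liminf_{q\to\infty}2\delta(q)\ge\iint dE\,d\epsilon\;d(E)\,b(\epsilon,m/k)\,\|\psi_E(0,\epsilon)\|^2 ,
\]
where $b(\epsilon,r)=\sum_j1_{\Delta_j}(\epsilon)c_j(r)$. Such functions approximate any real Borel function bounded by $1$, in the $L^1$ norm of any finite measure on the plane. At $r=m/k$ the total energy is $E=\epsilon+m/(2r^2)$. We may therefore let $b$ approach $\operatorname{sgn}d(\epsilon+m/(2r^2))$, and the right side approaches $\int|d|\,w\,dE$.
\end{proof}

For $\alpha\Psi+\beta\Psi_s$ we have $|g|^2=|\alpha|^2+|\beta|^2+2|\alpha\beta|\cos(sE+\varphi)$, with a constant phase $\varphi$. As $s\to\infty$, the integral of a continuous periodic function of $sE$ against $w$ tends to the mean of that function. The mean of $|\cos|$ is $2/\pi$, so
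\begin{equation}
\lim_{s\to\infty}\ \sup_q\delta(q)=\frac2\pi\,\frac{|\alpha\beta|}{|\alpha|^2+|\beta|^2} .
\end{equation}
For equal weights this is $1/\pi$, whatever the state and the mass of the clock. At any fixed $q$, by contrast, $\delta(q)\to0$ as $s\to\infty$, by the Riemann--Lebesgue lemma. Widely separated translates may thus show almost no interference at early readings, but they always interfere at late ones.

The change can be made as large as possible. For $\Psi+\Psi_s+\dots+\Psi_{(n-1)s}$, the limit of (\ref{size}) as $s\to\infty$ is $\frac1{4\pi}\int_0^{2\pi}|K_n-1|$, where $K_n$ is the Fej\'er kernel of mean one. This tends to $1$ as $n\to\infty$. Two terms suffice if we use the full equivalence class. The state $\Phi=(2\cdot1_\Delta(H)-1)\Psi$ is equivalent to $\Psi$, and for $\Psi+\Phi$ formula (\ref{size}) gives $1-\int_\Delta w$, which can be arbitrarily close to $1$.

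\section{Conclusion}

The failure of superposition found by Weinstein is absent for suitable states of an ideal clock. For a clock with a non-vanishing quadratic kinetic term, it occurs whenever the system is not frozen. For the massive clocks of Theorem 2, the ambiguity behind it is exactly the group of phases $e^{i\theta(H)}$, of which time translations form a one-parameter subgroup. Making a free clock heavier does not reduce the largest violation produced by widely separated translates, although seeing it may require late readings and fine measurements of the system.

These results concern theories with one constraint and an unobserved parameter time. They include unimodular minisuperspace in the case of Theorem 1. We have not treated the many-fingered time of full general relativity.

\end{document}
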